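\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Claim}[Lemma]{Claim}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Warning}{Warning}[section]
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tv}{\mathrm{tv}}

\title[Dilute Bose gas among random conductances]{The dilute Bose gas among random conductances: scattering energy, effective conductivity and traps}
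\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bosons hopping on the infinite cluster of a stationary ergodic field of bounded conductances, with a repulsive finite range interaction. We determine the ground state energy per site $e(\rho)$ at low density $\rho$, the thermodynamic limit being taken first. If the one-particle integrated density of states is $O(E^\alpha)$ for some $\alpha>1$, then $e(\rho)\sim g\rho^2/2$, where $g$ is an averaged two-body scattering energy. In dimension two, under a local limit theorem for the random walk, $e(\rho)\sim4\pi\sqrt{\det\sigma}\,\rho^2/|\log\rho|$, where $\sigma$ is the effective conductivity matrix of the medium. This extends the formulas of Dyson, Schick and Lieb--Yngvason to random media, including supercritical Bernoulli bond percolation in every dimension $d\geq2$. The threshold $\alpha=1$ is sharp: for on-site interactions and integrated density of states $E^{\alpha+o(1)}$ with $\alpha\leq1$, we get $e(\rho)=\rho^{1+1/\alpha+o(1)}$. The lower bounds use neither ellipticity, nor Dyson's lemma, nor localization in Neumann boxes.

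\smallskip
\noindent{\em Keywords}: Dilute Bose gas, Bose--Hubbard model, random conductance model, percolation, effective conductivity, Suen's inequality.

\smallskip
\noindent{\em AMS 2020 Subject Classification}: 82B10, 82B44, 60K37.
\end{abstract}

\maketitle

\section{Introduction}

Interacting lattice bosons in a random environment are a standard model for helium adsorbed in porous media and for disordered superconductors \cite{FWGF,W}. When the disorder lies in the geometry of the medium, it is described by random hopping amplitudes $c_{x,y}\geq0$, which we call conductances. The Hamiltonian is then
\begin{equation}\label{ham}
\sum_{\{x,y\}}c_{x,y}(a_x^*-a_y^*)(a_x-a_y)+\frac12\sum_{x,y}v(x-y)\,a_x^*a_y^*a_ya_x\,,
\end{equation}
where $v\geq0$ is the pair potential. On-site potentials give the Bose--Hubbard model. The basic example of medium is the infinite cluster of Bernoulli percolation.

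For a homogeneous gas in the continuum, with kinetic energy $-\Delta$, the ground state energy density satisfies, as the particle density $\rho$ goes to zero,
\begin{equation}\label{classical}
e(\rho)\sim4\pi\mathfrak a\rho^2\quad(d=3)\,,\qquad e(\rho)\sim\frac{4\pi\rho^2}{|\log\rho|}\quad(d=2)\,,
\end{equation}
$\mathfrak a$ being the scattering length. For $d=3$ the upper bound is due to Dyson \cite{Dy} and the lower bound to Lieb and Yngvason \cite{LY1}. The next order is also known \cite{YY,FS}. The planar formula was predicted by Schick \cite{Sc} and proved in \cite{LY2}. The first formula in \eqref{classical} has recently been obtained for the translation invariant Bose--Hubbard model on three-dimensional Bravais lattices by Mokrza\'nski, Napi\'orkowski and Wojtkiewicz \cite{MNW}, with relative error $O(\rho^{1/6})$. This is the result closest to ours. The extension to general short range lattice potentials is left there as an expectation.

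Rigorous work on interacting bosons in random media has mostly dealt with random external potentials or obstacles, in mean field models or with an interaction that is scaled with the size of the system (see \cite{BW,BKPS,KM,SYZ} and references therein). To our knowledge, the low density equation of state of \eqref{ham} at fixed interaction was not known on percolation clusters, nor for uniformly elliptic random conductances.

We solve this problem at leading order. The answer depends on the integrated density of states $\cN(E)$ of one particle near $E=0$. If $\cN(E)=O(E^\alpha)$ with $\alpha>1$, then $e(\rho)\sim g\rho^2/2$, where $g$ is the analogue of $8\pi\mathfrak a$ for two particles moving in the same realization of the medium (Theorem \ref{teo1}). No mixing or isoperimetric hypothesis is needed. For constant conductances this also confirms the expectation of \cite{MNW} for all nonnegative finite range potentials with $v(0)>0$, hard cores included. In the plane the potential disappears from the leading term, and Schick's constant is multiplied by the effective conductivity of the resistor network with conductances $c_{x,y}$ (Theorem \ref{teo2}). If $\cN(E)=E^{\alpha+o(1)}$ with $\alpha<1$, the quadratic law fails for the Bose--Hubbard gas, and the energy has the exponent of the free Fermi gas in the same medium (Theorem \ref{teo3}). For i.i.d.\ conductances in $d\geq3$ with $\bbP(c\leq t)=t^{\gamma+o(1)}$, the transition between the first and the last behavior occurs at $\gamma=1/(2d)$.

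Let us comment on the proofs. The lower bounds in \cite{LY1,LY2,MNW} cut space into boxes and use the Neumann spectral gap in each box. Under our assumptions this gap can vanish, since the trace of the cluster on a box is usually disconnected. We work instead with the random walk in infinite volume. By an inequality of Donsker--Varadhan type \cite{DV}, the energy is bounded from below through the probability that independent walks do not collide up to a suitable time. We thin the collisions, in a way which depends on the initial configuration, so that \emph{every} trajectory has a small chance of being hit. Suen's correlation inequality \cite{Su,Ja} then reduces the problem to pairs. Decomposing each pair event according to the last collision, as in the classical study of the range of a walk \cite{DE}, produces a square, which we bound from below by a linear function of the one-body density. The outcome is Proposition \ref{key}, a deterministic inequality from which all three lower bounds follow. The upper bounds in Theorems \ref{teo1} and \ref{teo2} come from an estimate for a classical repulsive gas of paths, in the spirit of \cite{Pe}, and in the plane from a two-body trial function built with homogenization correctors.

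\medskip
\noindent{\bf Outline of the paper}. Section \ref{model} contains the setting and the statements. Section \ref{prelim} gathers some facts on the random walk. Upper bounds are derived in Section \ref{upper}, and Proposition \ref{key} in Section \ref{lower}. In Section \ref{density} we deduce that the ground state does not concentrate on atypical sites. Theorems \ref{teo1} and \ref{teo2} are proved in Section \ref{proofs}, and Theorem \ref{teo3} in Section \ref{traps}. The examples are treated in Appendix \ref{examples}.

\section{Model and main results}\label{model}

Let $(\Omega,\mathcal F,\bbP)$ be a probability space with a measure preserving action $(\tau_x)_{x\in\bbZ^d}$. We are given random conductances $c_{x,y}(\omega)$, $x,y\in\bbZ^d$, and a potential $v:\bbZ^d\to[0,\infty]$.

\medskip
{\bf Assumptions.} For some integer $R\geq1$:
\begin{itemize}
\item[(A1)] the action is ergodic;
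\item[(A2)] $c_{x,y}(\omega)=c_{y,x}(\omega)=c_{0,y-x}(\tau_x\omega)\in[0,1]$, and $c_{x,y}=0$ if $x=y$ or $|x-y|_\infty>R$;
\item[(A3)] a.s.\ the graph of positive conductances has exactly one infinite component $\cC$;
\item[(A4)] $v$ is even, $v(x)=0$ for $|x|_\infty>R$, and $U:=v(0)>0$.
\end{itemize}
We set $\theta:=\bbP(0\in\cC)>0$ and $\bbP_0:=\bbP(\cdot\,|\,0\in\cC)$, with expectation $\bbE_0$. Unless otherwise stated, sums over sites run over $\cC$. The random walk on $\cC$ has generator
\[
\cL f(x):=\sum_yc_{x,y}\bigl(f(y)-f(x)\bigr)\,.
\]
Its jump rate is at most $J:=(2R+1)^d$. We write $P_t=e^{t\cL}$ and denote by $p_t(x,y)=p_t(y,x)$ its kernel. Under $\bP_{x,y}$, with expectation $\bE_{x,y}$, the processes $X$ and $Y$ are independent walks in the same environment, started at $x$ and $y$. The \emph{integrated density of states} is
\[
\cN(E):=\bbE_0\la\delta_0,\one_{[0,E]}(-\cL)\delta_0\ra\,,\qquad\text{so that}\qquad\bbE_0\,p_t(0,0)=\int e^{-tE}d\cN(E)\,.
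\]

A \emph{state} of $N$ particles is a finitely supported symmetric function $\psi:\cC^N\to\bbR$ with $\sum_\bx\psi(\bx)^2=1$. Its energy is
\[
\cE(\psi):=\frac12\sum_{\bx}\sum_{i=1}^N\sum_yc_{x_i,y}\bigl(\psi(\bx^{i,y})-\psi(\bx)\bigr)^2+\sum_\bx\sum_{i<j}v(x_i-x_j)\psi(\bx)^2\,,
\]
where $\bx^{i,y}$ is $\bx$ with $x_i$ replaced by $y$, and $\infty\cdot0=0$. Its \emph{one-body density} is $\varrho(z):=\sum_\bx\psi(\bx)^2\sum_i\one(x_i=z)$.

\begin{Definition}[Ground state energy]
Let $\cC_\ell:=\cC\cap[-\ell,\ell]^d$ and $n_\ell:=|\cC_\ell|$. Given $\rho>0$, let $E_{\rho,\ell}$ be the minimum of $\cE(\psi)$ over the states of $N=\lfloor\rho n_\ell\rfloor$ particles supported in $\cC_\ell^N$. We set
\[
e^+(\rho):=\operatorname*{ess\,sup}_\omega\,\limsup_{\ell\to\infty}\frac{E_{\rho,\ell}}{n_\ell}\,,\qquad e^-(\rho):=\operatorname*{ess\,inf}_\omega\,\liminf_{\ell\to\infty}\frac{E_{\rho,\ell}}{n_\ell}\,.
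\]
\end{Definition}

\begin{Warning}
Densities and energies are counted per site of $\cC$. All statements hold for both $e^+$ and $e^-$, so we never need the existence of the limit $\ell\to\infty$.
\end{Warning}

\begin{Definition}[Scattering energy]
For $t\in[0,\infty]$ let
\[
\varphi_t(x,y):=\bE_{x,y}\exp\Big\{-\int_0^tv(X_s-Y_s)\,ds\Big\}\,.
\]
We set $b(t):=\bbE_0\sum_y\bigl(1-\varphi_t(0,y)\bigr)$ and $g:=\lim_{t\to\infty}b(t)/t$.
\end{Definition}

By Lemma \ref{lem_g} this limit exists and is finite, and for bounded $v$ it equals
\begin{equation}\label{g}
g=\bbE_0\sum_yv(y)\,\varphi_\infty(0,y)\,.
\end{equation}
Since $\varphi_\infty$ is the zero energy scattering solution of the two-body problem, \eqref{g} corresponds to the usual identity $8\pi\mathfrak a=\int v\varphi$.

\begin{Definition}[Effective conductivity]
We denote by $\sigma$ the symmetric matrix such that, for all $a\in\bbR^d$,
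\begin{equation}\label{sigma}
a\cdot\sigma a=\inf_{f\in L^\infty(\bbP)}\frac\theta2\,\bbE_0\sum_zc_{0,z}\bigl(a\cdot z+f\circ\tau_z-f\bigr)^2\,.
\end{equation}
\end{Definition}

The limiting covariance matrix of the walk is $2\sigma/\theta$ \cite{DFGW}. For the interpretation of $\sigma$ as the conductivity of the resistor network on large boxes, which is not used below, see \cite{JKO,Fa}.

\begin{Theorem}\label{teo1}
Suppose that $\cN(E)\leq CE^\alpha$ for some $C<\infty$, some $\alpha>1$ and all $E>0$. Then $g>0$ and
\[
\lim_{\rho\downarrow0}\frac{e^\pm(\rho)}{\rho^2}=\frac g2\,.
\]
\end{Theorem}

\begin{Theorem}\label{teo2}
Let $d=2$. Suppose that $\det\sigma>0$ and that, for some $q>1$,
\begin{equation}\label{llt}
\lim_{t\to\infty}t\,p_t(0,0)=\frac1{4\pi\sqrt{\det\sigma}}\qquad\text{in }L^q(\bbP_0)\,.
\end{equation}
Then
\[
\lim_{\rho\downarrow0}\frac{|\log\rho|}{\rho^2}\,e^\pm(\rho)=4\pi\sqrt{\det\sigma}\,.
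\]
\end{Theorem}

\begin{Theorem}\label{teo3}
Suppose that $v(x)=0$ for $x\neq0$, and that $\cN(E)=E^{\alpha+o(1)}$ as $E\downarrow0$ for some $\alpha\in(0,1]$. Then $e^\pm(\rho)=\rho^{1+1/\alpha+o(1)}$ as $\rho\downarrow0$.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $d\geq2$ and suppose that $c_{x,y}=0$ unless $x,y$ are nearest neighbors.
\begin{itemize}
\item[(i)] Let the conductances be i.i.d.\ with values in $\{0\}\cup[c_*,1]$, $c_*>0$, and let $\bbP(c>0)$ exceed the bond percolation threshold. Then Theorem \ref{teo1} applies if $d\geq3$, and Theorem \ref{teo2} applies if $d=2$.
\item[(ii)] The same holds for stationary ergodic conductances with values in $[c_*,1]$.
\item[(iii)] Let $d\geq3$ and let the conductances be i.i.d.\ in $(0,1]$, with $\bbP(c\leq t)=t^{\gamma+o(1)}$ as $t\downarrow0$ for some $\gamma>0$. If $\gamma>1/(2d)$, then $e^\pm(\rho)\sim g\rho^2/2$ with $g>0$. If $\gamma\leq1/(2d)$ and $v$ is on-site, then $e^\pm(\rho)=\rho^{1+1/(2d\gamma)+o(1)}$.
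\end{itemize}
\end{Corollary}

\subsection{Comments on the assumptions and on the results}
For translation invariant conductances and an on-site potential with $U<\infty$, formulas \eqref{g} and \eqref{last} give, in the transient case, $g=U/(1+U\int_0^\infty p_{2s}(0,0)ds)$. This is the constant $8\pi\mathfrak a$ of \cite{MNW}. Unlike \cite{MNW}, we obtain no rate of convergence. We make no claim about Bose--Einstein condensation.

The requirement $v(0)>0$ cannot be removed in this generality. In the media of Corollary \ref{cor}--(iii), if $v(0)=0$ one can put all the particles on a single site with arbitrarily small incident conductances, so that $e^\pm\equiv0$.

The kinetic energy is the weighted graph Laplacian, whose diagonal part makes constant functions harmonic. Models with an additional random potential are not covered.

\section{Preliminary facts on the random walk}\label{prelim}

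A random function $f$ on $\cC$ is \emph{stationary} if $f(\omega,x)=f(\tau_x\omega,0)$, and we then write $\bbE_0f$ for $\bbE_0f(0)$. If $\bbE_0|f|<\infty$, the ergodic theorem gives $n_\ell^{-1}\sum_{x\in\cC_\ell}f(x)\to\bbE_0f$ a.s. We will also use the mass transport identity $\bbE_0\sum_yF(0,y)=\bbE_0\sum_yF(y,0)$, valid for $F\geq0$ covariant as in (A2). Since jump rates and jump lengths are bounded, for each fixed $t$ we have a.s.
\begin{equation}\label{exit}
\sum_{x\in\cC_\ell}\bP_x\bigl(X\text{ leaves }\cC_\ell\text{ by time }t\bigr)=o(n_\ell)\,.
\end{equation}
We set
\[
\tv_s(z,w):=\frac12\sum_x|p_s(z,x)-p_s(w,x)|\,,\qquad\Gamma_t(z):=\int_0^tp_{2s}(z,z)\,ds\,.
\]
Both $\tv_s(z,w)$ and $p_s(z,z)$ are nonincreasing in $s$. Note that $\Gamma_t(z)$ is the mean time spent together during $[0,t]$ by two walks started at $z$.

\begin{Lemma}\label{lem_erg}
\begin{itemize}
\item[(i)] If $f$ is stationary and bounded, then $\bbE_0|P_sf-\bbE_0f|\to0$ as $s\to\infty$.
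\item[(ii)] A.s., $\tv_s(z,w)\to0$ as $s\to\infty$ for all $z,w\in\cC$.
\item[(iii)] Let $\cN_\ell(E)$ be the number of Dirichlet eigenvalues of $-\cL$ on $\cC_\ell$ which are at most $E$, divided by $n_\ell$. A.s., for all $E>0$,
\[
\cN(E/2)\leq\liminf_{\ell\to\infty}\cN_\ell(E)\leq\limsup_{\ell\to\infty}\cN_\ell(E)\leq\cN(E)\,.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) On stationary functions, $P_s$ is a self-adjoint contraction semigroup in $L^2(\bbP_0)$. Hence $P_sf$ converges to a function with the same mean and zero Dirichlet form. Such a function is constant along $\cC$. By (A3) its value is a shift invariant random variable, and by (A1) it is deterministic.

(ii) We use the entropy method, as in \cite{BDKY}. The Markov kernel $Q:=1+\cL/(2J)$ satisfies $Q(x,x)\geq1/2$. Let $H_k$ be the $\bbE_0$--mean of the entropy of $Q^k(0,\cdot)$, so that $H_k\leq d\log(2kR+1)$. By mass transport,
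\[
H_{k+1}-H_k=\bbE_0\sum_zQ(0,z)\,D\bigl(Q^k(z,\cdot)\,\big\|\,Q^{k+1}(0,\cdot)\bigr)\,,
\]
where $D$ is the relative entropy. The l.h.s.\ tends to zero along a subsequence. By Pinsker's inequality, along a further subsequence $\|Q^k(z,\cdot)-Q^{k+1}(0,\cdot)\|_1\to0$ a.s., both for $z=0$ and whenever $c_{0,z}>0$. For such $z$ the nonincreasing sequence $\|Q^k(z,\cdot)-Q^k(0,\cdot)\|_1$ therefore tends to zero. The claim follows, since $P_s$ is a Poisson mixture of the powers of $Q$ and $\cC$ is connected.

(iii) By \eqref{exit} and the ergodic theorem, $\int e^{-tE}d\cN_\ell(E)\to\bbE_0\,p_t(0,0)$ for all rational $t\geq0$. Hence $d\cN_\ell\to d\cN$ weakly.
\end{proof}

Let $k_s(z,w)\geq0$ be bounded and measurable, and let $A_t:=\int_0^tk_s(X_s,Y_s)ds$. From $1-e^{-A_t}=\int_0^te^{-(A_t-A_s)}dA_s$ and the Markov property we get the \emph{last collision formula}
\begin{equation}\label{last}
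1-\bE_{x,y}e^{-A_t}=\int_0^t\sum_{z,w}p_s(x,z)\,p_s(y,w)\,k_s(z,w)\,h^k_s(z,w)\,ds\,,
\end{equation}
where $h^k_s(z,w):=\bE_{z,w}\exp\{-\int_0^{t-s}k_{s+s'}(X_{s'},Y_{s'})ds'\}$.

\begin{Lemma}\label{lem_g}
The limit $g$ exists, is finite and is nondecreasing in $v$. For bounded $v$ it is given by \eqref{g}. In general $g=\lim_{M\to\infty}g_M$, where $g_M$ refers to $v\wedge M$.
\end{Lemma}

\begin{proof}
For bounded $v$, summing \eqref{last} over $y$ and using mass transport gives $b(t)=\int_0^t\bbE_0\sum_wv(w)\varphi_s(0,w)\,ds$. This implies \eqref{g}.

In general, let $M$ exceed all the finite values of $v$, and let $b_M$ refer to $v\wedge M$. The two potentials agree until the first time at which $v(X_s-Y_s)=\infty$. After that time the pair does not move for an exponential time of rate at most $2J$. Let $\e_M$ be the mean of $e^{-M(\zeta\wedge1)}$, with $\zeta$ exponential of rate $2J$. By the strong Markov property,
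\[
b_M(t)\leq b(t)\leq(1-\e_M)^{-1}\,b_M(t+1)\,.
\]
Since $\e_M\to0$, the remaining claims follow. Monotonicity in $v$ is clear.
\end{proof}

Given a bounded $\kappa:\cC^2\to[0,\infty)$ we define its potential
\[
K_t\kappa(x,y):=\bE_{x,y}\int_0^t\kappa(X_s,Y_s)\,ds\,.
\]
Given $f:\cC\to[0,\infty)$ we set $\mathrm{diag}(f)(z,w):=f(z)\one(z=w)$. By the strong Markov property at the first meeting of the two walks in a set $B\subset\cC$,
\begin{equation}\label{maxpr}
K_t\,\mathrm{diag}(\one_B)(x,y)\leq\sup_{z\in B}\Gamma_t(z)\qquad\forall x,y\in\cC\,.
\end{equation}

\section{Upper bounds on the energy}\label{upper}

No hypothesis on $\cN$ or on $p_t$ is used in this section.

\begin{Proposition}\label{prop_up}
If $t>0$ and $\rho\,b(t)<1/4$, then
\[
e^+(\rho)\leq\frac{\rho^2}2\cdot\frac{b(t)}t\cdot\frac1{1-3\rho\,b(t)}\,.
\]
In particular, $\limsup_{\rho\downarrow0}e^+(\rho)/\rho^2\leq g/2$.
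\end{Proposition}

\begin{proof}
Start a walk from a uniform point of $\cC_\ell$. Let $\pi_\ell$ be the probability that it stays in $\cC_\ell$ up to time $t$, and let $\mathbf Q$ be its law conditioned on this event. By \eqref{exit}, $\pi_\ell\to1$. For two paths set $k(X,Y):=1-\exp\{-\int_0^tv(X_s-Y_s)ds\}$, and define
\[
Z_m:=\int\prod_{i<j\leq m}\bigl(1-k(X^i,X^j)\bigr)\,d\mathbf Q^{\otimes m}\,,\qquad\bar k:=\int k\,d\mathbf Q^{\otimes2}\,.
\]
The Feynman--Kac formula and the spectral theorem, applied to the indicator function of the configurations in $\cC_\ell^N$ of finite potential energy, give $e^{-tE_{\rho,\ell}}\geq\pi_\ell^NZ_N$. Moreover
\[
\bar k\leq(\pi_\ell n_\ell)^{-2}\sum_{x\in\cC_\ell}\sum_y\bigl(1-\varphi_t(x,y)\bigr)\,,
\]
so that $\limsup_\ell N\bar k\leq\rho\,b(t)$ a.s. Take $\ell$ so large that $N\bar k\leq1/4$.

We use $\prod_{i\leq m}(1-k(X^i,X^{m+1}))\geq1-\sum_{i\leq m}k(X^i,X^{m+1})$, and in the $i$-th subtracted term we bound by one the other factors which involve $X^i$. This gives $Z_{m+1}\geq Z_m-m\bar kZ_{m-1}$. As $Z_0=Z_1=1$, by induction $Z_m/Z_{m-1}\geq1-2N\bar k\geq1/2$ for $m\leq N$. Hence, for $m<N$,
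\[
-\log\frac{Z_{m+1}}{Z_m}\leq-\log\Big(1-\frac{m\bar k}{1-2N\bar k}\Big)\leq\frac{m\bar k}{1-3N\bar k}\,.
\]
Summing over $m$ we get the first claim. For the second one, let $\rho\downarrow0$ and then $t\to\infty$.
\end{proof}

\begin{Proposition}\label{prop_up2}
Let $d=2$ and $\det\sigma>0$. Then
\begin{equation}\label{b2}
\limsup_{t\to\infty}\frac{\log t}t\,b(t)\leq8\pi\sqrt{\det\sigma}\,.
\end{equation}
In particular, $\limsup_{\rho\downarrow0}|\log\rho|\,e^+(\rho)/\rho^2\leq4\pi\sqrt{\det\sigma}$.
\end{Proposition}

\begin{proof}
The last claim follows from \eqref{b2} and Proposition \ref{prop_up} with $t=1/\rho$.

Let $\Psi:\cC^2\to[0,1]$ be symmetric and covariant, equal to $1$ if $|x-y|_\infty\leq R$, and equal to $0$ if $|x-y|$ exceeds some deterministic constant. Set
\[
\mathcal D:=\bbE_0\sum_{y,z}c_{0,z}\bigl(\Psi(z,y)-\Psi(0,y)\bigr)^2\,,\qquad\mathcal M:=\bbE_0\sum_y\Psi(0,y)^2\,.
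\]
We first show that
\begin{equation}\label{var}
\sqrt{b(t)}\leq\sqrt{t\mathcal D}+\sqrt{\mathcal M}\,.
\end{equation}
Consider two independent walks on $\cC_\ell$, with the jumps leaving $\cC_\ell$ suppressed. Let $S$ be their transition operator at time $t$, killed on the set $\{|x-y|_\infty\leq R\}$. Then $S$ is self-adjoint on $\ell^2(\cC_\ell^2)$ and $0\leq S\leq1$. Since $f:=1-\Psi$ vanishes on the killing set, $\la f,(1-S)f\ra$ is at most $t$ times the Dirichlet form of $f$. Also, $\la\Psi,(1-S)\Psi\ra\leq\|\Psi\|^2$. By the triangle inequality and the ergodic theorem,
\[
\limsup_{\ell\to\infty}\bigl(n_\ell^{-1}\la1,(1-S)1\ra\bigr)^{1/2}\leq\sqrt{t\mathcal D}+\sqrt{\mathcal M}\,.
\]
On the other hand, $\la1,(1-S)1\ra$ is the sum over $x,y\in\cC_\ell$ of the probability of being killed. Keep only the pairs with $|x-y|\leq j$ and with $x$ at distance at least $\sqrt\ell$ from the boundary of the box. For these pairs the probability of a suppressed jump tends to zero uniformly. Letting $\ell\to\infty$ and then $j\to\infty$, we get $\liminf_\ell n_\ell^{-1}\la1,(1-S)1\ra\geq b(t)$, whence \eqref{var}.

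We now choose $\Psi$. Fix $\e>0$. The infimum in \eqref{sigma} is the squared distance, in a weighted $L^2$ space, from the function $a\cdot z$ to the closure of the gradients. The orthogonal projection on this subspace is linear in $a$. Approximating it for $a=e_1,e_2$ and using $\det\sigma>0$, we find a bounded $\chi:\Omega\to\bbR^2$ such that $\xi_z:=z+\chi\circ\tau_z-\chi$ satisfies
\begin{equation}\label{corr}
\theta\,\bbE_0\sum_zc_{0,z}(a\cdot\xi_z)^2\leq2(1+\e)\,a\cdot\sigma a\qquad\forall a\in\bbR^2\,.
\end{equation}
Let $h:\bbR\to[0,1]$ be smooth, equal to $1$ on a neighborhood of $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $\int h'^2\leq1+\e$. For $r$ large set
\[
F(y):=h\Big(\frac{\log|\sigma^{-1/2}y|}{\log r}\Big)\,,\qquad\Psi(x,y):=F\bigl(x+\chi\circ\tau_x-y-\chi\circ\tau_y\bigr)\,.
\]
Then $\Psi$ is as required and $\mathcal M\leq Cr^2$. For $j=1,2$ we have $|\nabla^jF(y)|\leq C(1+|y|)^{-j}/\log r$. Hence, by Taylor expansion,
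\[
\mathcal D=\bbE_0\sum_{y\in\bbZ^2}\one_\cC(y)\sum_zc_{0,z}\bigl(\nabla F(y)\cdot\xi_z\bigr)^2+O(\log^{-2}r)\,.
\]
The weights $m_r(y):=\log r\;\partial_iF(y)\,\partial_jF(y)$ are bounded in $\ell^1(\bbZ^2)$, and their discrete gradients tend to zero in $\ell^1(\bbZ^2)$ as $r\to\infty$. By (A1), coboundaries span a dense subspace of the centered functions in $L^2(\bbP)$. Therefore $\sum_{y\in\bbZ^2}m_r(y)(\one_\cC(y)-\theta)\to0$ in $L^2(\bbP)$, and we can replace $\one_\cC(y)$ by $\theta$ with an error $o(1/\log r)$. By \eqref{corr},
\[
\mathcal D\leq2(1+\e)\int_{\bbR^2}\nabla F\cdot\sigma\nabla F\,dy+o\Big(\frac1{\log r}\Big)\leq\frac{4\pi(1+\e)^2\sqrt{\det\sigma}+o(1)}{\log r}\,.
\]
Take $r=\sqrt t/\log t$ in \eqref{var}. Then $\mathcal M=o(t/\log t)$, and \eqref{b2} follows since $\e$ is arbitrary.
\end{proof}

\section{A lower bound in terms of the one-body density}\label{lower}

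In this section the environment is fixed.

\begin{Lemma}\label{lem_ho}
For any state $\psi$ of $N$ particles and any $s\geq0$,
\[
\sum_{x,z}p_s(x,z)\,|\varrho(x)-\varrho(z)|\leq\sqrt{8sN\cE(\psi)}\,.
\]
\end{Lemma}

\begin{proof}
The triangle inequality in $\ell^2$ gives the Hoffmann-Ostenhof bound $\la\sqrt\varrho,-\cL\sqrt\varrho\ra\leq\cE(\psi)$ (cf.\ \cite{HO}). Hence
\[
\sum_{x,z}p_s(x,z)\bigl(\sqrt{\varrho(x)}-\sqrt{\varrho(z)}\bigr)^2=2\la\sqrt\varrho,(1-P_s)\sqrt\varrho\ra\leq2s\cE(\psi)\,.
\]
The same sum with a plus sign is at most $4N$. Now apply the Schwarz inequality.
\end{proof}

We will use the following version of Suen's inequality \cite[Theorem 2]{Ja}. Let $(B_\iota)$ be finitely many events indexed by the vertices of a graph. Suppose that the families indexed by two disjoint sets of vertices are independent whenever no edge joins the two sets. Define
\[
\mu:=\sum_\iota\bP(B_\iota)\,,\qquad\Delta:=\sum_{\{\iota,\iota'\}:\,\iota\sim\iota'}\bP(B_\iota\cap B_{\iota'})\,,\qquad\delta_*:=\max_\iota\sum_{\iota'\sim\iota}\bP(B_{\iota'})\,.
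\]
Then
\begin{equation}\label{suen}
\bP(\text{no }B_\iota\text{ occurs})\leq\exp\bigl\{-\mu+\Delta e^{2\delta_*}\bigr\}\,.
\end{equation}

\begin{Definition}
A pair $(\kappa,u)$ of bounded symmetric functions $\cC^2\to[0,\infty)$ is \emph{$t$--admissible} if $u(z,w)\leq v(z-w)$ for all $z,w$, and $\kappa\leq u\,(1-K_t\kappa)$ on the set $\{\kappa>0\}$.
\end{Definition}

In this case $\kappa\leq u$, and the pair is $t'$--admissible for all $t'\leq t$. One can think of $u$ as the part of the potential which is used, and of $\kappa$ as the effective interaction which it produces.

\begin{Proposition}\label{key}
Let $\beta>0$, $\eta\in(0,1/6]$, and let $(\kappa,u)$ be $\beta$--admissible. Let $\Lambda\subset\cC$ be finite, and let $a:\cC^2\to[0,\infty)$ be symmetric, supported in $\Lambda^2$ and such that
\begin{equation}\label{small}
2\beta\sum_wu(z,w)\,a(z,w)\leq\eta\qquad\forall z\in\cC\,.
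\end{equation}
Set $W:=\max_z\sum_w\kappa(z,w)a(z,w)$ and $\Sigma:=\sum_{z\in\Lambda}p_{2\eta\beta}(z,z)$. Then, for any state $\psi$ of $N$ particles with finite energy,
\begin{multline}\label{keyineq}
\sum_{z,w}\kappa(z,w)\,a(z,w)\Big[\bigl(1-\tv_{\eta\beta}(z,w)\bigr)\varrho(z)-\frac{a(z,w)}2\Big]\\
\leq\frac{\cE(\psi)}{1-3\eta}+W\sqrt N\Big(2\sqrt\Sigma+\sqrt{8\beta\cE(\psi)}\Big)\,.
\end{multline}
\end{Proposition}

\begin{proof}
\emph{Step 1: survival probability.} Given $\bx\in\cC^N$, let $X^1,\dots,X^N$ be independent walks started at $x_1,\dots,x_N$, and set
\[
S_t(\bx):=\bE\exp\Big\{-\sum_{i<j}\int_0^tu(X^i_s,X^j_s)\,ds\Big\}>0\,.
\]
Then $\partial_tS_t=-HS_t$, where $H$ is the $N$--particle Hamiltonian with pair potential $u$. For $S,S'>0$ and real $y,y'$ we have $(y^2/S-y'^2/S')(S-S')\leq(y-y')^2$. Summation by parts and $u\leq v$ thus give $\sum_\bx\psi^2\,HS_t/S_t\leq\cE(\psi)$. Integrating over $t\in[0,\beta]$,
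\begin{equation}\label{dv}
\beta\,\cE(\psi)\geq-\sum_\bx\psi(\bx)^2\log S_\beta(\bx)\,.
\end{equation}

\emph{Step 2: rates producing $\kappa$.} For $s\in[0,\beta]$ set $u_s:=\kappa/(1-K_{\beta-s}\kappa)$ on $\{\kappa>0\}$, and $u_s:=0$ elsewhere. By admissibility, $0\leq u_s\leq u$. Let $h_s$ be the function $h_s^k$ of \eqref{last} for $k_s=u_s$ and $t=\beta$. By \eqref{last},
\[
1-h_s(x,y)=\int_s^\beta\sum_{z,w}p_{s'-s}(x,z)\,p_{s'-s}(y,w)\,(u_{s'}h_{s'})(z,w)\,ds'\,.
\]
The function $1-K_{\beta-s}\kappa$ solves the same equation, and bounded solutions are unique by Gronwall's lemma. Hence
\begin{equation}\label{uh}
u_sh_s=\kappa\qquad\forall s\in[0,\beta]\,.
\end{equation}

\emph{Step 3: thinning.} Fix $\bx$ and $\e>0$. For $s\in[\eta\beta,\beta]$ we define the following functions, all symmetric in $(z,w)$:
\begin{align*}
\lambda(z,w)&:=\e^{-1}\min\{p_{2\eta\beta}(z,z),\,p_{2\eta\beta}(w,w)\}\,,\\
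\hat p_i(s,z,w)&:=\min\{p_s(x_i,z),\,p_s(x_i,w),\,\lambda(z,w)\}\,,\\
m&:=\textstyle\sum_i\hat p_i\,,\qquad\vartheta:=\min\{1,\,2a/m\}\,.
\end{align*}
Recall that $p_s>0$ on $\cC^2$. For $i\neq j$ let
\[
k^{ij}_s(z,w):=u_s(z,w)\,\vartheta(s,z,w)\,\frac{\hat p_i(s,z,w)}{p_s(x_i,z)}\,\frac{\hat p_j(s,z,w)}{p_s(x_j,w)}
\]
if $s\in[\eta\beta,\beta]$, and $k_s^{ij}:=0$ if $s<\eta\beta$. Then $k^{ij}_s\leq u_s\leq u$. Set $A_{ij}=A_{ji}:=\int_0^\beta k_s^{ij}(X^i_s,X^j_s)ds$. Take exponential variables $\zeta_{ij}=\zeta_{ji}$ of mean one, independent of each other and of the walks, and let $B_{ij}:=\{\zeta_{ij}<A_{ij}\}$. We have
\[
S_\beta(\bx)\leq\bE\exp\Big\{-\sum_{i<j}A_{ij}\Big\}=\bP(\text{no }B_{ij}\text{ occurs})\,.
\]
Since $\vartheta m\leq2a$, condition \eqref{small} gives, for every $i$ and every path $X^i$,
\begin{equation}\label{exposure}
\sum_{j\neq i}\bP(B_{ij}\,|\,X^i)\leq\sum_{j\neq i}\bE[A_{ij}\,|\,X^i]\leq\int_{\eta\beta}^\beta\sum_wu(X^i_s,w)\,(\vartheta m)(s,X^i_s,w)\,ds\leq\eta\,.
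\end{equation}
We apply \eqref{suen}, two pairs being adjacent if they share an index. By \eqref{exposure}, $\delta_*\leq2\eta$. For $j\neq j'$, the events $B_{ij}$ and $B_{ij'}$ are independent given $X^i$. Hence, again by \eqref{exposure},
\[
\Delta\leq\frac12\sum_i\bE\Big[\Big(\sum_{j\neq i}\bP(B_{ij}\,|\,X^i)\Big)^2\Big]\leq\eta\mu\,,\qquad\mu=\mu(\bx):=\sum_{i<j}\bP(B_{ij})\,.
\]
As $e^{4\eta}\leq2$, we conclude that
\begin{equation}\label{logS}
-\log S_\beta(\bx)\geq(1-2\eta)\,\mu(\bx)\,.
\end{equation}

\emph{Step 4: linearization.} We compute $\bP(B_{ij})=1-\bE e^{-A_{ij}}$ by \eqref{last}. Since $k^{ij}_s\leq u_s$, we have $h_s^{k^{ij}}\geq h_s$. So \eqref{uh} gives
\[
\mu(\bx)\geq\int_{\eta\beta}^\beta\sum_{z,w}\kappa\,\vartheta\sum_{i<j}\hat p_i\hat p_j\;ds\,.
\]
Let $y:=(m-\lambda)_+\leq m$. From $\hat p_i\leq\lambda$ we get $2\sum_{i<j}\hat p_i\hat p_j\geq my$. Moreover $\vartheta my\geq\min\{y,2a\}\,y\geq2ay-a^2$. Therefore
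\begin{equation}\label{lin}
\mu(\bx)\geq\int_{\eta\beta}^\beta\sum_{z,w}\kappa\,a\,\Big(m-\lambda-\frac a2\Big)\,ds\,.
\end{equation}

\emph{Step 5: average over $\bx$.} In \eqref{lin} only $m$ depends on $\bx$. Fix $s,z,w$ and write $\bar p(x):=\min\{p_s(x,z),p_s(x,w)\}$. Since $s\geq\eta\beta$, we have $\sum_x\bar p(x)\geq1-\tv_{\eta\beta}(z,w)$ and $\sum_x\bar p(x)^2\leq\e\lambda$. As $\bar p\wedge\lambda\geq\bar p-\bar p^2/\lambda$, it follows that
\begin{align*}
\sum_\bx\psi(\bx)^2\,m(s,z,w)&=\sum_x\varrho(x)\,\bigl(\bar p(x)\wedge\lambda\bigr)\\
&\geq\bigl(1-\tv_{\eta\beta}(z,w)-\e\bigr)\varrho(z)-\sum_xp_s(x,z)\,|\varrho(x)-\varrho(z)|\,.
\end{align*}
Call $I$ the l.h.s.\ of \eqref{keyineq}. By \eqref{lin}, Lemma \ref{lem_ho} and the bound $\sum_{z,w}\kappa a\lambda\leq W\Sigma/\e$,
\[
\sum_\bx\psi(\bx)^2\mu(\bx)\geq(1-\eta)\beta\,\Big[I-W\Big(\e N+\frac\Sigma\e+\sqrt{8\beta N\cE(\psi)}\Big)\Big]\,.
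\]
We choose $\e=\sqrt{\Sigma/N}$. Then \eqref{keyineq} follows from \eqref{dv}, \eqref{logS} and $(1-2\eta)(1-\eta)\geq1-3\eta$.
\end{proof}

\section{The density of the ground state in the dilute limit}\label{density}

\begin{Warning}
In this section and in the next one we assume either the hypotheses of Theorem \ref{teo1}, and then set $L:=1$, or those of Theorem \ref{teo2}, and then set $L:=|\log\rho|$. We take $\rho<1/e$. For quantities depending on $\rho,\ell,\omega$, the notation $A\leq B+o(1)$ means
\[
\limsup_{\rho\downarrow0}\;\operatorname*{ess\,sup}_\omega\;\limsup_{\ell\to\infty}\,(A-B)\leq0\,.
\]
\end{Warning}

Let $\psi$ be a minimizer for $E_{\rho,\ell}$, with one-body density $\varrho$. We set $\Lambda:=\cC_{\ell+R}$ and
\[
T:=\frac L\rho\,,\qquad\nu:=\frac\varrho\rho\,,\qquad\mathfrak e:=\frac{L\,E_{\rho,\ell}}{\rho^2n_\ell}\,,\qquad\la f\ra:=\frac1{n_\ell}\sum_{z\in\Lambda}f(z)\,.
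\]
Then $\nu$ is supported in $\cC_\ell$ and $\la\nu\ra\to1$ as $\ell\to\infty$. For stationary integrable $f$, $\la f\ra\to\bbE_0f$ a.s. By Propositions \ref{prop_up} and \ref{prop_up2} there is a constant $C_0$ such that, for small $\rho$, a.s.\ $\mathfrak e\leq C_0$ for all large $\ell$.

We need two consequences of the hypotheses. First,
\begin{equation}\label{F1}
\bbE_0\,p_{cT}(0,0)=o(\rho)\qquad\text{for each fixed }c>0\,.
\end{equation}
Second, for some $q>1$,
\begin{equation}\label{F2}
G:=1+\Gamma_T/L\quad\text{is bounded in }L^q(\bbP_0)\text{ as }\rho\downarrow0\,.
\end{equation}
Indeed, in the case of Theorem \ref{teo1} we have $\bbE_0\,p_t(0,0)\leq Ct^{-\alpha}$, which gives \eqref{F1}. Since $p_t\leq1$, it also gives $\|p_t(0,0)\|_q\leq Ct^{-\alpha/q}$, so that $\Gamma_\infty\in L^q(\bbP_0)$ for $1<q<\alpha$. In the case of Theorem \ref{teo2}, \eqref{llt} gives $\bbE_0\,p_{cT}(0,0)=O(\rho/L)$. As $\log T\sim L$, it also gives
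\begin{equation}\label{F3}
\Gamma_T/L\to\Gamma_*:=\frac1{8\pi\sqrt{\det\sigma}}\qquad\text{in }L^q(\bbP_0)\,.
\end{equation}

\begin{Lemma}\label{lem_tf}
Fix $M,s>0$. For each $\rho,\ell,\omega$, let $(\kappa,u)$ be $T$--admissible, and let $\hat a\geq0$ be symmetric, supported in $\Lambda^2$ and such that $L\sum_wu(z,w)\hat a(z,w)\leq M$ for all $z$. Then
\[
\frac L{n_\ell}\sum_{z,w}\kappa(z,w)\,\hat a(z,w)\Big[\bigl(1-\tv_s(z,w)\bigr)\nu(z)-\frac{\hat a(z,w)}2\Big]\leq\mathfrak e+o(1)\,.
\]
\end{Lemma}

\begin{proof}
Fix $\delta\in(0,1)$ with $\eta:=2\delta M\leq1/6$. We apply Proposition \ref{key} with $a:=\rho\hat a$ and $\beta:=\delta T$. Condition \eqref{small} holds, and $W\leq\rho M/L$ because $\kappa\leq u$. For small $\rho$ we have $\tv_{\eta\beta}\leq\tv_s$. Multiplying \eqref{keyineq} by $L/(\rho^2n_\ell)$, we bound the l.h.s.\ above by
\[
\frac{\mathfrak e}{1-3\eta}+2M\sqrt{\frac\Sigma{\rho\,n_\ell}}+M\sqrt{8\delta\mathfrak e}\,.
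\]
The middle term is $o(1)$ by the ergodic theorem and \eqref{F1}. Since $\mathfrak e\leq C_0$ and $\delta$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{Lemma}\label{lem_ui}
For each $\e>0$ there is $\e'>0$ with the following property. If $f:\cC\to[0,1]$ is stationary, possibly dependent on $\rho$, and $\limsup_{\rho\downarrow0}\bbE_0f\leq\e'$, then $\la\nu f\ra\leq\e+o(1)$.
\end{Lemma}

\begin{proof}
Fix $q'\in(1,q)$ and set $\kappa:=c_1L^{-1}\mathrm{diag}(G^{-q'})$, $u:=2\kappa$. Applying \eqref{maxpr} to the sets $\{2^j\leq G<2^{j+1}\}$, we get
\[
K_T\kappa\leq c_1\sum_{j\geq0}2^{-jq'}2^{j+1}\,.
\]
We fix $c_1>0$ so small that the r.h.s.\ is at most $1/2$ and $2c_1\leq U$. Then $(\kappa,u)$ is $T$--admissible. Given $M>0$, take $\hat a:=M\,\mathrm{diag}(G^{q'}f\one_\Lambda)$, so that $L\sum_wu\hat a\leq2c_1M$. Since $\tv_s(z,z)=0$, Lemma \ref{lem_tf} gives
\[
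c_1M\la\nu f\ra\leq C_0+\frac{c_1M^2}2\la G^{q'}f\ra+o(1)\,.
\]
By \eqref{F2} and H\"older's inequality, $\bbE_0[G^{q'}f]\leq C(\bbE_0f)^{1-q'/q}$. It is enough to choose first $M$ large and then $\e'$ small.
\end{proof}

\section{Identification of the constants: proof of Theorems \ref{teo1} and \ref{teo2}}\label{proofs}

The upper bounds are given by Propositions \ref{prop_up} and \ref{prop_up2}. We prove the matching lower bounds.

\subsection{Proof of Theorem \ref{teo1}}
For the on-site potential of strength $U\wedge1$, Jensen's inequality gives $\varphi_\infty(0,0)\geq e^{-\Gamma_\infty(0)}>0$. Hence $g>0$ by Lemma \ref{lem_g}. By the same lemma, and since the energy is nondecreasing in $v$, it suffices to prove the lower bound for bounded $v$.

Take $u(z,w):=v(z-w)$ and $\kappa:=u\,\varphi_\infty$. By \eqref{last} and $\varphi_\infty\leq\varphi_{T-s}$,
\[
K_T\kappa\leq1-\varphi_T\leq1-\varphi_\infty\,.
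\]
So $(\kappa,u)$ is $T$--admissible. The functions
\[
\bar\kappa(z):=\sum_w\kappa(z,w)\,,\qquad f_s(z):=\sum_w\kappa(z,w)\,\tv_s(z,w)
\]
are stationary, independent of $\rho$, and bounded by $V:=\sum_{x\in\bbZ^d}v(x)$. By \eqref{g}, $\bbE_0\bar\kappa=g$. We apply Lemma \ref{lem_tf} with $\hat a:=\one_{\Lambda^2}$. If $\nu(z)\kappa(z,w)>0$, then $z,w\in\Lambda$. Therefore, for each fixed $s$,
\begin{equation}\label{main1}
\la\nu\bar\kappa\ra-\la\nu f_s\ra-\frac g2\leq\mathfrak e+o(1)\,.
\end{equation}
By Lemma \ref{lem_ho},
\[
\bigl|\la\nu\bar\kappa\ra-\la\nu P_s\bar\kappa\ra\bigr|=\frac1{\rho\,n_\ell}\Big|\sum_{x,z}p_s(x,z)\,\bar\kappa(z)\bigl(\varrho(z)-\varrho(x)\bigr)\Big|\leq V\sqrt{8s\rho\,\mathfrak e}=o(1)\,.
\]
Since $\la\nu\ra\to1$, \eqref{main1} becomes
\[
\frac g2\leq\mathfrak e+\big\la\nu\,\bigl(f_s+|P_s\bar\kappa-g|\bigr)\big\ra+o(1)\,.
\]
The stationary function $f_s+|P_s\bar\kappa-g|$ is bounded by $2V$, and its mean tends to zero as $s\to\infty$ by Lemma \ref{lem_erg}--(i),(ii). Given $\e>0$, Lemma \ref{lem_ui} then gives $g/2\leq\mathfrak e+\e+o(1)$. Hence $\liminf_{\rho\downarrow0}e^-(\rho)/\rho^2\geq g/2$. \qed

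\subsection{Proof of Theorem \ref{teo2}}
Fix $\e>0$, let $B:=\{z\in\cC:\Gamma_T(z)\leq(\Gamma_*+\e)L\}$, and set
\[
\kappa:=\frac{\mathrm{diag}(\one_B)}{(\Gamma_*+2\e)L}\,,\qquad u:=\frac{\mathrm{diag}(\one_B)}{\e L}\,.
\]
By \eqref{maxpr}, $1-K_T\kappa\geq\e/(\Gamma_*+2\e)$. For small $\rho$ we also have $1/(\e L)\leq U$. So $(\kappa,u)$ is $T$--admissible. Lemma \ref{lem_tf} with $\hat a:=\mathrm{diag}(\one_\Lambda)$ and $M=1/\e$ gives
\[
\frac{\la\nu\one_B\ra-1/2}{\Gamma_*+2\e}\leq\mathfrak e+o(1)\,.
\]
By \eqref{F3}, $\bbP_0(0\notin B)\to0$ as $\rho\downarrow0$. Lemma \ref{lem_ui} then implies that $1\leq\la\nu\one_B\ra+o(1)$. Letting $\e\downarrow0$, we conclude that
\[
\liminf_{\rho\downarrow0}\frac{|\log\rho|}{\rho^2}\,e^-(\rho)\geq\frac1{2\Gamma_*}=4\pi\sqrt{\det\sigma}\,.
\]
This completes the proof. \qed

\section{Traps: proof of Theorem \ref{teo3}}\label{traps}

Fix $\e\in(0,1)$.

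For the upper bound we compare with fermions, as in \cite{Gi}. Let $E:=\rho^{1/\alpha-\e}$. For small $\rho$ we have $\cN(E/2)>\rho$. By Lemma \ref{lem_erg}--(iii), a.s.\ for large $\ell$ there are $N$ orthonormal real Dirichlet eigenfunctions on $\cC_\ell$ with eigenvalues at most $E$. The modulus of their Slater determinant is symmetric and vanishes when two particles coincide. Taking the modulus does not increase the kinetic energy. Since $v$ is on-site, $E_{\rho,\ell}\leq NE$, and so $e^+(\rho)\leq\rho^{1+1/\alpha-\e}$.

For the lower bound let $\beta:=\rho^{-1/\alpha-\e}$ and $G:=1+\Gamma_\beta$. The hypothesis on $\cN$ gives $\bbE_0\,p_t(0,0)\leq t^{-\alpha+o(1)}$, and hence $\bbE_0G\leq\beta^{1-\alpha+o(1)}$. Thus
\begin{equation}\label{few}
\lim_{\rho\downarrow0}\frac{\log\beta\;\bbE_0G}{\rho\beta}=0\,.
\end{equation}
Since $1\leq G\leq1+\beta$, the bound \eqref{maxpr} applied to the dyadic level sets of $G$ gives $K_\beta\,\mathrm{diag}(1/G)\leq C\log\beta$. Hence, for a small constant $c_1>0$, the pair
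\[
\kappa:=\frac{c_1}{\log\beta}\,\mathrm{diag}(1/G)\,,\qquad u:=2\kappa
\]
is $\beta$--admissible. We apply Proposition \ref{key} to a minimizer for $E_{\rho,\ell}$, with
\[
\eta:=\frac16\,,\qquad\Lambda:=\cC_\ell\,,\qquad a:=\frac{\log\beta}{24\,c_1\beta}\,\mathrm{diag}(G\one_\Lambda)\,.
\]
Then \eqref{small} holds and $W=1/(24\beta)$. Dividing \eqref{keyineq} by $WN$ and writing $y:=\beta E_{\rho,\ell}/N$, we get
\[
1-\frac{\log\beta}{48\,c_1\beta N}\sum_{z\in\cC_\ell}G(z)\leq48\,y+\sqrt{8y}+2\sqrt{\Sigma/N}\,.
\]
By monotonicity, $p_{\beta/3}(z,z)\leq6\,\Gamma_\beta(z)/\beta$, so that $\Sigma\leq6\beta^{-1}\sum_{z\in\cC_\ell}G(z)$. By the ergodic theorem and \eqref{few}, for small $\rho$ we obtain a.s.\ $48y+\sqrt{8y}\geq1/2$ for all large $\ell$. Hence $y$ is bounded from below by a universal constant $c>0$, and $e^-(\rho)\geq c\rho/\beta=c\,\rho^{1+1/\alpha+\e}$. \qed

\appendix

\section{Proof of Corollary \ref{cor}}\label{examples}

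We note that $\cN(E)\leq e\,\bbE_0\,p_{1/E}(0,0)$.

(i) Here (A3) holds and $\sigma$ is a positive scalar. We use the quantitative local limit theorem of Dario and Gu \cite[Theorem 1]{DG}, which builds on \cite{Ba,BH}. It provides a random time $\mathcal T$ with stretched exponential tail such that, on $\{0\in\cC\}$ and for $t\geq\mathcal T$,
\[
\bigl|p_t(0,0)-\theta^{-1}(4\pi t\sigma/\theta)^{-d/2}\bigr|\leq Ct^{-d/2-1/4}\,.
\]
Hence $t^{d/2}p_t(0,0)$ converges a.s., and for $t\geq1$ it is bounded by $C+\mathcal T^{d/2}$. By dominated convergence it converges in $L^q(\bbP_0)$ for every $q<\infty$. This gives $\cN(E)\leq CE^{d/2}$ and, for $d=2$, \eqref{llt}.

(ii) Nash's inequality gives the deterministic bound $p_t(0,0)\leq Ct^{-d/2}$ \cite{CKS}. The matrix $\sigma$ is positive definite by ellipticity. By the quenched local limit theorem (see \cite{BS}, which covers a larger class of ergodic conductances), $t^{d/2}p_t(0,0)\to(4\pi)^{-d/2}(\det\sigma)^{-1/2}$ a.s. We conclude as in (i).

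(iii) This follows from Theorems \ref{teo1} and \ref{teo3} and the next claim.

\begin{Claim}
As $E\downarrow0$, $\;E^{2d\gamma+o(1)}\leq\cN(E)\leq E^{\min\{d/2,\,2d\gamma\}+o(1)}$.
\end{Claim}

\begin{proof}
Consider the sites of even coordinate sum whose $2d$ incident conductances are at most $E/(2d)$. They are pairwise non-adjacent and have density $E^{2d\gamma+o(1)}$. Any function supported on them has Rayleigh quotient at most $E$. The lower bound follows from the min-max principle and Lemma \ref{lem_erg}--(iii).

For the upper bound, fix $\e\in(0,1)$ and an integer $k>d/(\e\gamma)$. By the isoperimetric inequality we can fix an integer $K$ with the following property: after deleting at most $k$ edges from a cube of side $K$, or from the union of two adjacent such cubes, one component contains all but at most $K^d/4$ of the sites. Tile $\bbZ^d$ by cubes of side $K$. Call a cube \emph{bad} if one of the following holds:
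\begin{itemize}
\item more than $k$ edges within distance $2K$ from it have conductance below $E^\e$;
\item the endpoints of one of its edges are not joined by a path of length at most $9$ with all conductances at least $E^{1-\e}$.
\end{itemize}
Two neighboring sites of $\bbZ^d$ are joined by $2d$ edge-disjoint paths of length at most $9$. Hence, for small $E$, a cube is bad with probability at most $\pi_E:=E^d+E^{2d\gamma(1-\e)+o(1)}$.

In each cube $Q$ choose a site $x_Q$. If $Q$ is not bad, choose it in the large component formed in $Q$ by the edges of conductance at least $E^\e$. If $Q,Q'$ are adjacent and not bad, then $x_Q$ and $x_{Q'}$ are joined inside $Q\cup Q'$ by such edges.

Let $f$ be a linear combination of Dirichlet eigenfunctions on $\cC_\ell$ with eigenvalues at most $E$, extended by zero. Suppose that $f$ vanishes on all bad cubes and on their neighbors. By the ergodic theorem, for large $\ell$ this amounts to at most $C\pi_En_\ell$ linear conditions. Summing along the above paths, we get
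\begin{align*}
\|f\|^2&\leq C\sum_Qf(x_Q)^2+CE^{\e-1}\la f,-\cL f\ra\,,\\
\sum_{Q\sim Q'}\bigl(f(x_Q)-f(x_{Q'})\bigr)^2&\leq CE^{-\e}\la f,-\cL f\ra\,,
\end{align*}
with $C$ independent of $E$ and $\ell$. Since $\la f,-\cL f\ra\leq E\|f\|^2$, for small $E$ the first bound gives $\|f\|^2\leq2C\sum_Qf(x_Q)^2$. So the map $f\mapsto(f(x_Q))_Q$ is injective. By the second bound, on its image the Rayleigh quotient of the standard lattice Laplacian is $O(E^{1-\e})$. The image has therefore dimension $O(E^{(1-\e)d/2}n_\ell)$. By Lemma \ref{lem_erg}--(iii), $\cN(E/2)\leq C\pi_E+CE^{(1-\e)d/2}$. Since $\e$ is arbitrary, the claim follows.
\end{proof}

\end{document}
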